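\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\DP}{\mathcal{DP}}
\newcommand{\PP}{\mathcal{PP}}
\newcommand{\WNP}{\mathcal{WNP}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\up}{\uparrow}
\newtheorem{defi}{Definition}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newenvironment{proof}{{\bf Proof.}}{\hfill$\Box$\medskip}

\title{A short proof of freeness and self-duality\\ for double and plane posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

ABSTRACT. Foissy showed that the Hopf algebras of double posets, of plane posets and of posets
without N are free $2$-$As$ algebras, that they are free, cofree and self-dual, and he determined
when their pairing by pictures is non-degenerate. We give a short proof of these results which
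needs no structure theorem for Hopf algebras. Cofreeness and self-duality both follow from the
leading term of the dual product. The proof is valid over any commutative ring.\\

AMS CLASSIFICATION. 16T30, 06A11.

\tableofcontents

\section*{Introduction}

Malvenuto and Reutenauer \cite{MR} built a Hopf algebra $\h_\DP$ on the finite sets carrying two
partial orders, with a Hopf pairing that counts pictures. In \cite{F1}, Foissy adds a second product
and considers the subalgebras $\h_\PP$ of plane posets and $\h_\WNP$ of WN posets
(definition \ref{plane}). His main results, for these three objects over a field, are the following.
\begin{enumerate}
\item[(A)] Each is a free $2$-$As$ algebra, generated by the posets which are indecomposable for
both products. For $\h_\WNP$, the one-point poset is the only generator
(theorems \ref{free} and \ref{wn}).
\item[(B)] Each is a free, cofree and self-dual Hopf algebra (theorem \ref{main}).
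\item[(C)] The pairing is non-degenerate on $\h_\PP$ and $\h_\WNP$. On $\h_\DP$, it is
non-degenerate exactly in characteristic zero (theorem \ref{pairing}).
\end{enumerate}

The deepest of these is (B). In \cite{F1}, cofreeness rests on the Loday--Ronco structure theorem
for infinitesimal bialgebras \cite{LR}. Self-duality rests on the theorem that all free and cofree
graded connected Hopf algebras are self-dual \cite{F2}, which is proved by a degree-by-degree
construction with choices of complements. The pairing cannot replace this theorem, since it
degenerates on $\h_\DP$ in positive characteristic. The later isomorphism of $\h_\PP$ with the
Hopf algebra of permutations \cite{F3} does not cover $\h_\DP$ either.

We use neither of these two theorems. The dual product of two posets is their second product plus
lower terms (lemma \ref{key}). This gives a unitriangular basis of the dual, and its dual basis
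exhibits cofreeness. It also shows that the Hopf algebra and its dual are free $2$-$As$ algebras on
two sets of \emph{primitive} elements with the same indices. Matching these generators proves
self-duality. Nothing is chosen and nothing is divided, so $\h_\DP$ is self-dual even over
$\mathbb{Z}$, where the pairing by pictures is not invertible \cite{G}.

Several ingredients are not new. Sections 1 and 4 condense arguments of \cite{F1,MR}, and our weight
$\ell$ is the difference of two statistics of \cite{F1}. The combinatorial content of
theorem \ref{wn} goes back to \cite{S,VTL}. The self-duality of the free $2$-$As$ bialgebra is
in \cite{LR}. For WN posets, the map $\theta$ below appears in \cite{F1}, where its bijectivity is
deduced from the pairing and its compatibility with coproducts is noted; this is the closest
precedent of our proof. Our two dual bases imitate the multiplicative and monomial bases for
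permutations \cite{AS,DHNT}, and transferring freeness by triangularity is a known technique,
see for example \cite{HP}. Our contribution is to obtain all of (B) from one leading term,
independently of the pairing and in the presence of automorphisms.\\

Sections 1 and 2 prove (A), section 3 proves (B) and section 4 proves (C). They rely on no outside
result. Section 5 recovers the consequences drawn in \cite{F1} for primitive elements and operads.\\

{\bf Notations.}
\begin{enumerate}
\item $K$ is a nonzero commutative ring. A graded connected Hopf algebra is \emph{free} if it is a
tensor algebra, \emph{cofree} if it is a tensor coalgebra with deconcatenation, and
\emph{self-dual} if it is isomorphic to its graded dual. A pairing is \emph{non-degenerate} if its
matrix in each degree is invertible over $K$.
\item A \emph{$2$-$As$ algebra} $(A,*,\diamond)$ has two associative products with a common unit.
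Morphisms respect the order in which the products are listed. Whether a family generates $A$ freely
does not depend on this order.
\end{enumerate}

\section{Double posets}

\subsection{Definitions}

\begin{defi}\textnormal{
A \emph{double poset} $P$ is a finite set with two partial orders $<_1$ and $<_2$, taken up to
isomorphism. Its subsets carry the induced orders. We write $\DP$ for the set of double posets,
$\Gamma_i(P)$ for the comparability graph of $<_i$, and $\iota P$ for $P$ with its two orders
exchanged. Two products are defined on the disjoint union of $P$ and $Q$:
\begin{itemize}
\item $P\cdot Q$, by adding the relations $x<_2y$ for all $x\in P$, $y\in Q$;
\item $P\up Q$, by adding the relations $x<_1y$ for all $x\in P$, $y\in Q$.
\end{itemize}}\end{defi}

These are the two products of \cite{F1}. They are associative, their unit is the empty poset $1$,
and $\iota$ exchanges them.

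\begin{defi}\textnormal{
\begin{enumerate}
\item A set $\C\subseteq\DP$ is \emph{admissible} if it contains $1$ and is stable under subposets
and under both products. The free $K$-module $\h_\C$ on $\C$ is then a $2$-$As$ algebra, graded by
cardinality, of finite rank in each degree.
\item For $\diamond\in\{\cdot,\up\}$, a nonempty double poset is \emph{$\diamond$-indecomposable}
if it is not a $\diamond$-product of two nonempty ones. It is \emph{prime} if this holds for both
products.
\end{enumerate}}\end{defi}

\subsection{The $2$-$As$ algebra $\h_\C$}

\begin{lemma}\label{fact}
For each product $\diamond$, every double poset is uniquely a $\diamond$-product of
$\diamond$-indecomposable ones. No double poset is decomposable for both products.
\end{lemma}

\begin{proof}
Call $I\subseteq P$ a prefix if $P=I\cdot(P\setminus I)$. Two prefixes $I,J$ are nested, because
$x\in I\setminus J$ and $y\in J\setminus I$ would give $x<_2y<_2x$. The prefixes of a prefix $I$ are
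the prefixes of $P$ contained in $I$. So if $P\neq1$, exactly one prefix is $\cdot$-indecomposable,
namely the smallest nonempty one. Existence and uniqueness follow by induction, and $\iota$ transfers
them to $\up$. Finally, if $P,Q\neq1$, then $\Gamma_1(P\cdot Q)$ is disconnected and
$\Gamma_1(P\up Q)$ is connected.
\end{proof}

\begin{theo}\label{free}
If $\C$ is admissible, the $2$-$As$ algebra $(\h_\C,\cdot,\up)$ is freely generated by the primes
of $\C$.
\end{theo}

\begin{proof}
Prescribe values $f(g)$ on the primes in a $2$-$As$ algebra $(A,\cdot,\up)$, and put $f(1)=1$.
By lemma \ref{fact}, every other $P\in\C$ is in exactly one way a product
$P_1\diamond\cdots\diamond P_k$ with $\diamond\in\{\cdot,\up\}$, $k\geq2$ and all $P_i\in\C$
$\diamond$-indecomposable. A morphism must satisfy
$$f(P_1\diamond\cdots\diamond P_k)=f(P_1)\diamond\cdots\diamond f(P_k),$$
and this defines $f$ by induction. The formula is trivially true for $k\leq1$ as well. Since the
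$\diamond$-factorization of $P\diamond Q$ concatenates those of $P$ and $Q$, the map $f$ is a
morphism.
\end{proof}

\section{Plane posets}

\begin{defi}\label{plane}\textnormal{
A double poset $P$ is \emph{plane} if $\Gamma_2(P)$ is the complement of $\Gamma_1(P)$. It is
\emph{WN} if, in addition, $\Gamma_1(P)$ has no induced path on four vertices. These posets form the
sets $\PP$ and $\WNP$.}\end{defi}

{\bf Remark.} By transitivity, the edges of such a path are oriented alternately, so the path is the
poset N and our definition agrees with that of \cite{F1}. The complement of this path is again a path,
so $\WNP$, like $\PP$, is stable under $\iota$. A path in $\Gamma_1(P\cdot Q)$ lies in $P$ or in $Q$,
so $\WNP$ is stable under $\cdot$, and hence under $\up$. Thus $\DP$, $\PP$ and $\WNP$ are admissible.

\begin{lemma}\label{total}
Let $P$ be a nonempty plane poset.
\begin{enumerate}
\item The union of $<_1$ and $<_2$ is a total order.
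\item If $a$ is its least element and $I$ is the component of $a$ in $\Gamma_1(P)$, then
$P=I\cdot(P\setminus I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The union is a tournament. In a $3$-cycle, two consecutive arrows would come from the same order,
and transitivity would contradict the third arrow.

2. Let $y\notin I$. Then $y$ is $<_2$-comparable with every element of $I$, and $a<_2y$. If $x,x'\in I$
are adjacent in $\Gamma_1(P)$ and $x<_2y$, then $x'<_2y$, as otherwise $x<_2y<_2x'$. By connectedness,
$x<_2y$ for all $x\in I$.
\end{proof}

\begin{theo}\label{wn}
The one-point poset $\bullet$ is the only prime WN poset. Hence it freely generates the $2$-$As$
algebra $\h_\WNP$.
\end{theo}

\begin{proof}
Let $P$ be WN, with least element $a$ and greatest element $z\neq a$. Replacing $P$ by $\iota P$ if
necessary, assume $a<_2z$. A shortest path from $a$ to $z$ in $\Gamma_1(P)$ would be induced, so would
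have at most two edges. As $a$ is least and $z$ is greatest, it would read $a<_1z$ or $a<_1y<_1z$,
contradicting $a<_2z$. So $z$ is outside the component of $a$, and $P$ is not prime by
lemma \ref{total}.
\end{proof}

\section{Hopf algebra structure}

In this section and the next, $\C$ is admissible and $\h=\h_\C$.

\subsection{The Hopf algebra $\h$ and its dual}

An \emph{ideal} of $P$ is a subset which is upward closed for $<_1$. Following \cite{MR}, put
$$\Delta(P)=\sum_{I\text{ ideal of }P}(P\setminus I)\otimes I.$$
Identify $\h$ with its graded dual by the form $(-,-)$ for which $\C$ is orthonormal. Let $\star$ be the
transpose of $\Delta$ and let $\delta$ be the transpose of $\cdot$. Explicitly, the coefficient of
$R\in\C$ in $P\star Q$ is the number of ideals $I$ of $R$ with $R\setminus I\simeq P$ and $I\simeq Q$.
By lemma \ref{fact}, $\delta$ deconcatenates the $\cdot$-factorization of a poset.

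\begin{prop}\label{rules}
$(\h,\cdot,\Delta)$ is a graded connected Hopf algebra, with graded dual $(\h,\star,\delta)$. Taking
$(*,\diamond,D)$ to be either $(\cdot,\up,\Delta)$ or $(\star,\cdot,\delta)$, we have
\begin{align}
D(x*y)&=D(x)*D(y),\label{r1}\\
D(x\diamond y)&=(x\otimes1)\diamond D(y)+D(x)\diamond(1\otimes y)-x\otimes y.\label{r2}
\end{align}
\end{prop}

\begin{proof}
Both iterates of $\Delta$ send $P$ to the sum of $(P\setminus I)\otimes(I\setminus J)\otimes J$ over
the ideals $J\subseteq I$. The ideals of $P\cdot Q$ are the unions of an ideal of $P$ and an ideal of
$Q$, which is (\ref{r1}) for $\Delta$. So $\h$ is a graded connected bialgebra, hence a Hopf algebra,
and (\ref{r1}) for $\delta$ follows by transposition.

An ideal of $P\up Q$ is an ideal of $Q$, or the union of $Q$ and an ideal of $P$, and only $Q$ is of
both kinds. This is (\ref{r2}) for $\Delta$. Likewise, a cut of a concatenation of two words is a cut
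of one of them, and only the middle cut is a cut of both. This is (\ref{r2}) for $\delta$.
\end{proof}

\subsection{The leading term of the dual product}

{\bf Notations.} The \emph{weight} of $P$ is
$$\ell(P)=\#\{(x,y)\mid x<_1y\}-\#\{(x,y)\mid x<_2y\}.$$
We write $u=P+\text{lower}$ if $u-P$ is a combination of posets of cardinality $|P|$ and of weight less
than $\ell(P)$. We define $u=P+\text{higher}$ in the same way. A linear map which sends every $P$ to
$P+\text{lower}$ is unitriangular in each degree. So it is bijective, and its inverse has the same form.
The same holds with ``higher''.

\begin{lemma}\label{key}
If $u=P+\mathrm{lower}$ and $v=Q+\mathrm{lower}$, then
$$u\cdot v=P\cdot Q+\mathrm{lower},\qquad u\up v=P\up Q+\mathrm{lower},\qquad
u\star v=P\up Q+\mathrm{lower}.$$
The first two statements also hold with ``higher'' throughout.
\end{lemma}

\begin{proof}
We have $\ell(P\cdot Q)=\ell(P)+\ell(Q)-|P||Q|$ and $\ell(P\up Q)=\ell(P)+\ell(Q)+|P||Q|$. By
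bilinearity, it only remains to prove that $P\star Q=P\up Q+\text{lower}$.

Let $I$ be an ideal of $R$ with $R\setminus I\simeq P$ and $I\simeq Q$. Each pair $x\notin I$, $y\in I$
contributes at most $1$ to $\ell(R)$. As $y<_1x$ is excluded, it contributes $1$ only if $x<_1y$ and
$x,y$ are incomparable for $<_2$. Hence $\ell(R)\leq\ell(P\up Q)$, with equality only if $R=P\up Q$.
This last poset has coefficient $1$, since $Q$ is its only ideal of cardinality $|Q|$.
\end{proof}

\subsection{Cofreeness and self-duality}

\begin{theo}\label{main}
For every admissible $\C$, and in particular for $\DP$, $\PP$ and $\WNP$, the Hopf algebra
$(\h_\C,\cdot,\Delta)$ is free, cofree and self-dual.
\end{theo}

\begin{proof}
\emph{Freeness.} This is lemma \ref{fact}.

\emph{Cofreeness.} By theorem \ref{free}, there is a $2$-$As$ morphism
$$\theta:(\h,\cdot,\up)\longrightarrow(\h,\cdot,\star)$$
which fixes the primes. By lemma \ref{key} and induction on $|P|$, we have $\theta(P)=P+\text{lower}$.
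So $\theta$ is an isomorphism. Let $(M_P)_{P\in\C}$ be the basis dual to $(\theta(P))_{P\in\C}$. Then
$$(\Delta(M_P),\theta(A)\otimes\theta(B))=(M_P,\theta(A)\star\theta(B))=(M_P,\theta(A\up B)),$$
that is,
$$\Delta(M_P)=\sum_{A\up B=P}M_A\otimes M_B.$$
By lemma \ref{fact}, this is the deconcatenation of words in the $\up$-indecomposable posets. So $\h$ is
cofree, and $M_g$ is primitive for every prime $g$.

\emph{Self-duality.} The transpose of $\theta^{-1}$ sends $P$ to $M_P$, so $M_P=P+\text{higher}$. By
lemma \ref{key} and induction again, the endomorphism of $(\h,\cdot,\up)$ defined on primes by
$g\mapsto M_g$ sends every $P$ to $P+\text{higher}$. So it is bijective, and the $M_g$ freely generate
$(\h,\cdot,\up)$. As $\theta$ is an isomorphism, the primes $g$ freely generate $(\h,\star,\cdot)$.
There is therefore a graded isomorphism of $2$-$As$ algebras
$$F:(\h,\star,\cdot)\longrightarrow(\h,\cdot,\up),\qquad F(g)=M_g.$$
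Consider the elements $x$ such that $\Delta F(x)=(F\otimes F)\delta(x)$. They form a submodule containing
$1$. It contains each prime $g$, because $g$ is primitive for $\delta$ and $M_g$ is primitive for
$\Delta$. It is stable under $\star$ by (\ref{r1}) and under $\cdot$ by (\ref{r2}), as these rules are
the same on both sides of $F$. So it is all of $\h$, and $F$ is a Hopf algebra isomorphism from
$(\h,\star,\delta)$ to $(\h,\cdot,\Delta)$.
\end{proof}

{\bf Example.} Let $\C=\DP$ and let $g$ consist of two points, incomparable for both orders. It is prime,
of weight $0$, and $\Delta(g)=g\otimes1+2\,\bullet\otimes\,\bullet+1\otimes g$. Here
$F(g)=M_g=g-2\,(\bullet\up\bullet)$.

\section{Hopf pairing}

\begin{defi}\textnormal{\cite{MR}
A \emph{picture} from $P$ to $Q$ is a bijection $\sigma:P\to Q$ such that $x<_1y$ implies
$\sigma(x)<_2\sigma(y)$, and $\sigma(x)<_1\sigma(y)$ implies $x<_2y$. The number of pictures is denoted
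by $\langle P,Q\rangle$, and $\langle-,-\rangle$ is extended bilinearly to $\h$.}\end{defi}

\begin{theo}\label{pairing}
The form $\langle-,-\rangle$ is a homogeneous symmetric Hopf pairing. It is non-degenerate on $\h_\PP$
and on $\h_\WNP$. It is non-degenerate on $\h_\DP$ if and only if $K$ contains $\mathbb{Q}$.
\end{theo}

\begin{proof}
Homogeneity is clear, and $\sigma\mapsto\sigma^{-1}$ gives symmetry. A bijection $\sigma:P\cdot Q\to R$
is a picture if and only if its restrictions to $P$ and $Q$ are pictures onto their images and
$\sigma(Q)$ is an ideal. Indeed, for $x\in P$ and $y\in Q$, the definition only forbids
$\sigma(y)<_1\sigma(x)$. Hence $\langle P\cdot Q,R\rangle=\langle P\otimes Q,\Delta(R)\rangle$.

A picture from $P$ to $\iota Q$ is a bijection $P\to Q$ which loses no relation of $<_1$ and creates no
relation of $<_2$. Its existence forces $\ell(P)\leq\ell(Q)$, with equality only if it is an isomorphism.
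The three families are stable under $\iota$. Ordering each of them by weight, the matrix
$(\langle P,\iota Q\rangle)$ in degree $n$ is therefore triangular, with diagonal entries
$|\mathrm{Aut}(P)|$. For plane posets these entries are $1$, by lemma \ref{total}. For double posets they
divide $n!$, and the poset without relations gives $n!$.
\end{proof}

\section{Primitive elements and operads}

The theorem of Foissy is now proved. We conclude with his two applications; here $K$ is a field.

\subsection{The Lie algebra of primitive elements}

We follow the filtration argument of \cite{F4}. It uses two classical facts, for which see \cite{R}. In
characteristic zero, the primitive elements of $T(V)$, for the coproduct $\Delta_0$ making $V$ primitive,
form the free Lie algebra on $V$ (Friedrichs). Every subalgebra of a free Lie algebra is free
(Shirshov--Witt).

\begin{cor}
In characteristic zero, the Lie algebra $\mathrm{Prim}(\h_\C)$ is free.
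\end{cor}

\begin{proof}
Write $(\h,\cdot)=T(V)$, with $V$ spanned by the $\cdot$-indecomposable posets. It is bigraded by degree
and word length. For $x\neq0$, let $\bar x$ be its nonzero component of least length. The map $\Delta_0$
preserves length and $\Delta-\Delta_0$ increases it, so $\bar x$ is a Lie element whenever $x$ is
primitive. As $[\bar x,\bar y]$ is $0$ or $\overline{[x,y]}$, these $\bar x$, for $x$ homogeneous, span a
bigraded Lie subalgebra $L$. It is free and positively graded, so it is freely generated by a
bihomogeneous basis $(\bar x_i)$ of a complement of $[L,L]$.

A relation between the $x_i$ would give, in least length, a relation between the $\bar x_i$. Moreover,
subtracting a suitable Lie polynomial in the $x_i$ from a homogeneous primitive element increases its
least length, which is bounded by the degree. So the $x_i$ freely generate $\mathrm{Prim}(\h)$.
\end{proof}

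\subsection{Operads of WN posets}

Sections 1 to 3 apply unchanged to posets whose points are decorated by a finite set $X$, isomorphisms
being required to preserve decorations. The prime WN posets are then the points $\bullet_x$, $x\in X$. So
$(\h^X_\WNP,\cdot,\up)$ and $(\h^X_\WNP,\star,\cdot)$ are both free $2$-$As$ algebras on $X$.

\begin{cor}
Let $\mathcal{P}(n)$ be spanned by the WN posets with points indexed by $1,\ldots,n$. After the usual
shift of indices, define $Q\circ(P_1,\ldots,P_k)$ as the image of $Q$ under the morphism for
$(\star,\cdot)$ which sends $\bullet_i$ to $P_i$. Then $\mathcal{P}$ is the operad of $2$-$As$ algebras,
and the posets with $\Gamma_1$ connected span a suboperad isomorphic to the operad of
$B_\infty$-algebras.
\end{cor}

\begin{proof}
An operad is the multilinear part of its free algebras, which gives the first statement. For the second,
we use, as \cite{F1} does, a result of Loday and Ronco \cite{LR}: for the coproduct which satisfies
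(\ref{r1}) and (\ref{r2}) and makes the generators primitive, the primitive part of the free $2$-$As$
algebra is the free $B_\infty$-algebra on the same generators. Here this coproduct is $\delta$. Its
primitive part is spanned by the $\cdot$-indecomposable posets, which by lemma \ref{total} are those
with $\Gamma_1$ connected.
\end{proof}

{\bf Remark.} With $(\cdot,\up)$ in place of $(\star,\cdot)$, composition is simply the substitution of
$P_i$ for the point $i$, and $\theta$ relates the two descriptions. We do not reprove the closed formula
of \cite{F1} for $\circ$ in terms of complete subposets. As printed there, it omits some terms: the poset
$\bullet_1\cdot\bullet_3\cdot\bullet_2$ occurs in $(\bullet_1\cdot\bullet_2)\star\bullet_3$, although
$\{1,2\}$ is not convex for $<_2$, hence not complete.

\begin{thebibliography}{99}
\bibitem{AS} M.~Aguiar and F.~Sottile, \emph{Structure of the Malvenuto--Reutenauer Hopf algebra of
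permutations}, Adv. Math. \textbf{191} (2005), 225--275.
\bibitem{DHNT} G.~Duchamp, F.~Hivert, J.-C.~Novelli and J.-Y.~Thibon, \emph{Noncommutative symmetric
functions VII: free quasi-symmetric functions revisited}, arXiv:0809.4479.
\bibitem{F1} L.~Foissy, \emph{Algebraic structures on double and plane posets}, arXiv:1101.5231.
\bibitem{F2} L.~Foissy, \emph{Free and cofree Hopf algebras}, J. Pure Appl. Algebra \textbf{216} (2012),
480--494, arXiv:1010.5402.
\bibitem{F3} L.~Foissy, \emph{Plane posets, special posets, and permutations}, Adv. Math. \textbf{240}
(2013), 24--60, arXiv:1109.1101.
\bibitem{F4} L.~Foissy, \emph{Primitive elements of a connected free bialgebra}, arXiv:2309.16199.
\bibitem{G} D.~Grinberg, \emph{Errata and addenda to ``A self-dual Hopf algebra on double partially
ordered sets''}, 2025, \verb|www.cip.ifi.lmu.de/~grinberg/algebra/doubleposets-errata.pdf|.
\bibitem{HP} F.~Hivert and V.~Pilaud, \emph{Signaletic operads}, arXiv:1906.02228.
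\bibitem{LR} J.-L.~Loday and M.~Ronco, \emph{On the structure of cofree Hopf algebras}, J. Reine Angew.
Math. \textbf{592} (2006), 123--155, arXiv:math/0405330.
\bibitem{MR} C.~Malvenuto and C.~Reutenauer, \emph{A self paired Hopf algebra on double posets and a
Littlewood--Richardson rule}, J. Combin. Theory Ser. A \textbf{118} (2011), 1322--1333, arXiv:0905.3508.
\bibitem{R} C.~Reutenauer, \emph{Free Lie algebras}, Oxford University Press, 1993.
\bibitem{S} D.~Seinsche, \emph{On a property of the class of $n$-colorable graphs}, J. Combin. Theory
Ser. B \textbf{16} (1974), 191--193.
\bibitem{VTL} J.~Valdes, R.~E.~Tarjan and E.~L.~Lawler, \emph{The recognition of series parallel
digraphs}, SIAM J. Comput. \textbf{11} (1982), 298--313.
\end{thebibliography}

\end{document}
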